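# A ceiling on the sensitivity to $W^\pm H^\mp$ production at the Large Hadron Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moretti and Odagiri found that, with one set of cuts, top pairs hide the signal $W^\pm H^\mp\to W^\pm tb$ for charged Higgs masses up to 600 GeV. Bao et al. later reported that other cuts make it visible up to 1 TeV. We treat at once all selections based on the $t$, $b$ and $W^\pm$ momenta, multivariate ones included. We prove that the tree-level matrix element of the irreducible background $q\bar q\to tbW^\pm$ has a positive floor, exactly in the top and $W^\pm$ masses. This gives a closed-form, leading-order ceiling on the significance of $b\bar b\to W^\pm H^\mp$ in the Minimal Supersymmetric Standard Model, for any heavy Higgs mass and any $\tan\beta$. With 3 ab$^{-1}$, a 5% mass resolution and parton luminosities estimated from published values, the ceiling is $1.6\sigma$ at 1 TeV and $2.1\sigma$ at 1.5 TeV over the $\tan\beta$ range still allowed in the $M_h^{125}$ scenario.

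## 1. Introduction

In Ref. [1], Moretti and Odagiri examined whether a heavy charged Higgs boson of the Minimal Supersymmetric Standard Model (MSSM) can be seen at the Large Hadron Collider (LHC) in association with a $W^\pm$, as proposed in Refs. [2,3]. The main subprocess is

$$b\bar b\to W^\pm H^\mp,\qquad H^\mp\to tb, \tag{1}$$

with signature $b\bar b\,jj\,\ell$ plus missing momentum. For $\tan\beta=1.5$ and 30, and $2m_t<M_{H^\pm}<600$ GeV, their cuts left the signal at about one per cent of the $t\bar t$ rate.

A negative result of this kind holds only for the cuts that were tried. Indeed, Bao et al. [4] vetoed a second reconstructed top and required a large visible mass. With 300 fb$^{-1}$ at $\tan\beta=30$, they quoted $S/\sqrt B>22$ at 800 GeV and $S/\sqrt B>8.57$ at 1 TeV, with less than one $t\bar t$ event surviving. This suggests that the background can be removed altogether at high mass. If so, a handful of events would suffice, and the channel could remain useful at the smaller $\tan\beta$ now allowed [5].

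The irreducible background, however, is the gauge-invariant set of graphs for

$$q\bar q\to tbW^\pm\qquad\text{and}\qquad gg\to tbW^\pm, \tag{2}$$

in which the second top is off shell or absent [6]. We show that the first of these reactions populates every corner of the signal phase space at a calculable minimum rate. We then follow the idea of Cranmer and Plehn [7], who bounded all possible analyses of $H\to\mu^+\mu^-$ by the parton-level likelihood ratio, with one smeared variable. Their calculation was numerical, whereas ours is analytic. We know of no earlier selection-independent result for process (1).

Section 2 gives the matrix elements and the inputs. Section 3 derives the floor and the ceiling and evaluates the latter. Section 4 summarises what has and has not been established.

## 2. Calculation

We consider $t(p)\,\bar b(r)\,W^-(k)$, and include the charge conjugate state later through a factor of two. We set $V_{tb}=1$ and neglect the bottom mass outside the Yukawa coupling. Let $P=p+r+k$, $s=P^2$, $m=m_t$ and

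$$\Delta=m^2-M_W^2,\qquad Q=2p\cdot r=m_{tb}^2-m^2,$$

$$D_t=(r+k)^2-m^2=s-2P\cdot p,\qquad D_b=(p+k)^2=s-2P\cdot r .$$

If $E_W$ is the $W$ energy in the partonic centre-of-mass (CM) frame, then

$$D\equiv D_t+D_b=2\sqrt s\,E_W,\qquad s=D+Q+\Delta. \tag{3}$$

Firstly, we need $q\bar q\to g^*\to t\bar bW^-$ for $q=u,d,s,c$. In the CM frame, the spin-summed tensor of the incoming quarks is $2s\sum_e e^\mu e^\nu$, where $e$ runs over two real orthonormal vectors transverse to the beam. Write $\hat p=\gamma\cdot p$ and $p_e=p\cdot e$, and likewise for the other vectors. Define

$$\Phi=\hat P\hat e,\qquad \nu=\frac1{D_t}+\frac1{D_b},\qquad j=\frac{2p_e}{D_t}-\frac{2r_e}{D_b}.$$

The two graphs give the $W$ current

$$J^\mu=\bar u(p)\left[\frac{(2p_e+\Phi)\gamma^\mu}{D_t}+\frac{\gamma^\mu(\Phi-2r_e)}{D_b}\right]P_L\,v(r). \tag{4}$$

With the colour factor $2/9$ and the spin average $1/4$,

$$\overline{|\mathcal M|^2}=\frac{g_s^4g^2}{18\,s}\,H,\qquad H=\sum_{e,\ \rm spins}\left(\frac{|k\cdot J|^2}{M_W^2}-J\cdot J^*\right). \tag{5}$$

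The Dirac equation gives $k\cdot J=-m\,\bar u(j+\nu\Phi)P_Lv$. We also have $\Phi^2=s$ and

$$\tfrac12{\rm Tr}\,\hat p[\Phi,\hat r]=2(s-D_t)r_e-2(s-D_b)p_e,$$

$$-\tfrac12{\rm Tr}\,\hat p\Phi\hat r\Phi=D_tD_b+s\Delta-4sp_er_e\equiv U.$$

Hence the spin sum of $|k\cdot J|^2$ is $m^2G$, where, by eq. (3) and $k_e=-p_e-r_e$,

$$\begin{aligned}G&=j^2Q+2j\nu\,[(s-D_t)r_e-(s-D_b)p_e]+\nu^2U\\&=\nu^2(D_tD_b+s\Delta)-\frac{4sk_e^2}{D_tD_b}-\Delta j^2 .\end{aligned}$$

In $-J\cdot J^*$, the square of each graph is twice the corresponding term of $G$. The contraction over $\mu$ reverses the order of $\hat r$ and $\Phi$ in the interference, which leaves a remainder:

$$-\sum_{\rm spins}J\cdot J^*-2G=\frac{2\,{\rm Tr}\,[\hat p(2p_e+\Phi)\{\Phi,\hat r\}]}{D_tD_b}=\frac{4(sQ-U)}{D_tD_b}.$$

Summing over $e$, with $K=2+m^2/M_W^2$ and $\mathbf j_T=2\mathbf p_T/D_t-2\mathbf r_T/D_b$, we obtain

$$H=K\left[2\nu^2(D_tD_b+s\Delta)-\frac{4sk_T^2}{D_tD_b}-\Delta\,\mathbf j_T^2\right]+\frac{8s(Q-\Delta+2\mathbf p_T\cdot\mathbf r_T)}{D_tD_b}-8. \tag{6}$$

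As a check, the double pole at $D_t=0$ has residue $K\Delta(2s-4p_T^2)$, the product of the factors for top decay and for $q\bar q\to t\bar t$. We omit the top width. It matters only in the narrow band occupied by on-shell top pairs, which we take to be vetoed.

Secondly, we take the signal from eq. (4) of Ref. [3] in the decoupling limit:

$$\cos(\beta-\alpha)=0,\qquad M_H=M_A,\qquad M^2\equiv M_{H^\pm}^2=M_A^2+M_W^2 .$$

At $m_{tb}=M$ both neutral Higgs propagators equal $1/D$. With $x=m^2-t$, where $t$ is the squared momentum transfer from the incoming $b$ to the $W^-$,

$$\frac{d\hat\sigma}{dx}=\frac{g^2F}{384\pi s^2},\qquad F=\lambda_b^2F_b+\lambda_t^2F_t. \tag{7}$$

Here $\lambda_b=\sqrt2\,\overline m_b\tan\beta/v$ and $\lambda_t=\sqrt2\,\overline m_t\cot\beta/v$. Using $t+u=2M_W^2-D$ and $sk_T^2=tu-M_W^2M^2$, the two non-negative functions become

$$F_b=\frac{sm^4}{M_W^2x^2}+\frac{2sk_T^2}{x^2}+\frac{4s}{D}\left(\frac Qx-\frac{Q+\Delta}{D}\right),\qquad F_t=\frac{m^2}{M_W^2}\,\frac{s(k_T^2+2M_W^2)}{x^2}. \tag{8}$$

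With $X=D+2\Delta$, the transverse momentum is given by

$$s(k_T^2+M_W^2)=(x-\Delta)(X-x-\Delta)=x(X-x)-\Delta(D+\Delta). \tag{9}$$

The $b$ can come from either proton, and we take equal $b$ and $\bar b$ densities. The hadronic rate therefore involves $\bar F(x)=[F(x)+F(X-x)]/2$.

Finally, we adopt $m=172.5$ GeV, $M_W=80.4$ GeV, $v=246$ GeV and $g^2=0.4265$. At a fixed scale of 750 GeV we take $\alpha_s=0.09$, $\overline m_b=2.5$ GeV and $\overline m_t=150$ GeV.

For the parton densities, let $\phi_b=b(x_1)\bar b(x_2)+(1\leftrightarrow2)$, and let $\phi_q$ be the same product summed over the four lighter flavours. With $\tau=x_1x_2$ and $Y$ the rapidity of the CM frame, only one number is needed:

$$\mathcal W_0=\sup_{s>(M+M_W)^2}\left(\frac{\sqrt s}{\rm TeV}\right)^5\mathcal W(s),\qquad \mathcal W(s)=\tau\int dY\,\frac{\phi_b^2}{\phi_q}. \tag{10}$$

Ref. [8] tabulates $C_i=(4\pi^2/9)\int dY\phi_i$ for the MSTW2008 densities at our scale, at two values of $\tau$. For a 14 TeV collider they translate as follows.

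| $\sqrt s$ | $C_b$ | $C_q$ | $\frac{9\tau}{4\pi^2}\frac{C_b^2}{C_q}\left(\frac{\sqrt s}{\rm TeV}\right)^5$ |
|---|---|---|---|
| 808 GeV | 15.3 | 1800 | $3.4\times10^{-5}$ |
| 1313 GeV | 1.07 | 257 | $3.5\times10^{-5}$ |

Parton luminosities steepen with $\tau$, so the maximum should lie between these points. We adopt $\mathcal W_0=5\times10^{-5}$, which allows some 40% for that maximum and for the rapidity dependence of $\phi_b/\phi_q$. This value is an estimate, and the significances below scale as its square root.

## 3. Results

We consider every analysis that meets the following conditions.

1. It is based on the momenta of the $t$, $b$ and $W^\pm$. It may identify them and their charges without error. Cuts on their decay products are discussed at the end of this Section.
2. It measures $m_{tb}$ with a Gaussian relative resolution $\delta$. It may know all other variables exactly, namely $Y$, the $W$ momentum in the CM frame and the decay direction $\Omega$ in the $tb$ frame.
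3. Its efficiency, including $W$ branching ratios and $b$ tagging, is common to (1) and (2) and is at most $\epsilon$.

Such an analysis assigns a weight $w$ to each event. For an integrated luminosity $\mathcal L$, the Cauchy–Schwarz inequality gives

$$Z^2\equiv\mathcal L\,\frac{\left(\int w\,d\sigma_S\right)^2}{\int w^2\,d\sigma_B}\le\mathcal L\int\frac{(d\sigma_S)^2}{d\sigma_B}. \tag{11}$$

For cuts, $Z=S/\sqrt B$. The right-hand side also bounds the squared Asimov significance of the likelihood-ratio test [9], since $(1+\xi)\ln(1+\xi)-\xi\le\xi^2/2$ for $\xi\ge0$. Further smearing, further backgrounds and systematic errors can only lower the sensitivity. It is therefore enough to bound one background from below.

### The floor under the background

We shall prove that, for $q\bar q\to t\bar bW^-$,

$$\boxed{\ \overline{|\mathcal M|^2}\ \ge\ \frac29\left(1-\frac{M_W^2}{m_t^2}\right)\frac{g_s^4g^2}{E_W^2}\ } \tag{12}$$

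at every phase-space point with $m_{tb}\ge565$ GeV. For smaller $m_{tb}$ it holds whenever $m_{Wb}>m_t$, which the $M_{b\ell}$ cut of Ref. [1] enforces. By eqs. (3) and (5), the claim is that $H\ge16\Delta s^2/(m^2D^2)$.

Suppose first that $D_t>0$. In the CM frame,

$$4sk_T^2\le D^2,\qquad |\mathbf j_T|\le\frac{2p^0}{D_t}+\frac{2r^0}{D_b}\le\sqrt s\,\nu,\qquad 2\mathbf p_T\cdot\mathbf r_T\ge\mathbf p\cdot\mathbf r-|\mathbf p||\mathbf r|\ge-\frac Q2 .$$

The last relation uses $p_zr_z-\mathbf p_T\cdot\mathbf r_T\le|\mathbf p||\mathbf r|$. We insert these in eq. (6), and then use $D_tD_b\le D^2/4$ and eq. (3):

$$\begin{aligned}D_tD_b\,H&\ge KD^2\left(1+\frac{s\Delta}{D_tD_b}\right)+4sQ-8s\Delta-8D_tD_b\\&\ge\frac{m^2}{M_W^2}(D^2+4s\Delta)+4sQ\\&\ge\frac{m^2}{M_W^2}D^2+4s(s-D)\ \ge\ \frac{4\Delta}{m^2}\,s^2 .\end{aligned}$$

The final step minimises over $D$. A second use of $D_tD_b\le D^2/4$ gives the claim.

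Suppose now that $D_t<0$. Since $H$ is a sum of squares over physical spin states, we may keep just one of them. Choose a circular $W$ polarisation $\varepsilon$ with $\varepsilon\cdot k=\varepsilon\cdot r=0$, of the handedness for which $\hat\varepsilon P_Lv\neq0$. Then $\hat\varepsilon P_Lv=\sqrt2\,|r\rangle$, where $|r\rangle$ is a massless spinor of momentum $r$.

Because $\varepsilon^2=0$, the matrix $\hat\varepsilon P_L$ has rank one, so its image is spanned by $|r\rangle$. Choose the top spin such that $\bar u|r\rangle=0$. Only one term of eq. (4) survives:

$$\varepsilon\cdot J=\sqrt2\,\bar u\,\Phi|r\rangle/D_t .$$

The relevant chiral half of $\bar u$ is a multiple of $\langle r|$. Its squared coefficient is $m^2/Q$, because the orthogonal spin state must supply a null vector, namely $p-m^2r/Q$. If $\theta_b$ is the CM angle between $\mathbf r$ and the beam, then

$$\sum_e|\langle r|\Phi|r\rangle|^2=(2P\cdot r)^2(1+\cos^2\theta_b)\ge Q^2 .$$

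Therefore $H\ge2m^2Q/D_t^2$.

It remains to bound $|D_t|=\Delta-2r\cdot k$. Set $\rho=Q/D$ and $\gamma=1+\Delta/Q$, so that $s/D\le\gamma(1+\rho)$. In the $W$ rest frame, $Q\le4p^0r^0\le D\,(2r\cdot k)/M_W^2$. Thus

$$|D_t|\,\frac sD\le\gamma\,(\Delta-M_W^2\rho)(1+\rho)\le\frac{\gamma\, m^4}{4M_W^2}.$$

The claim follows if $Q/\gamma^2\ge\Delta m^4/(2M_W^4)=2.468\times10^5$ GeV$^2$. The left-hand side increases with $Q$ and equals $2.480\times10^5$ GeV$^2$ at $m_{tb}=565$ GeV. This proves eq. (12).

### The ceiling on the significance

We treat the Higgs boson as narrow, since its width would only spread the peak. The measured line shape $\varrho(m_{tb}^2)$ then obeys $\int\varrho^2\,dm_{tb}^2=1/(4\sqrt\pi\,\delta M^2)$. We evaluate the smooth floor at $m_{tb}=M$. Its linear variation cancels across the peak, so the relative error is $O(\delta^2)$.

Let $\mathcal B={\rm BR}(H^\pm\to tb)$ and $\eta=1-m^2/M^2$. With respect to the measure $d\tau\,dY\,dx\,dm_{tb}^2\,d\Omega/4\pi$, the densities before efficiencies are

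$$d\sigma_S=\mathcal B\,\phi_b\,\frac{g^2\bar F}{384\pi s^2}\,\varrho,\qquad d\sigma_B\ge\phi_q\,\frac{\overline{|\mathcal M|^2}}{16\pi s^2}\,\frac{\eta}{16\pi^2}.$$

By eq. (12), the local signal-to-background ratio satisfies

$$\frac{d\sigma_S}{d\sigma_B}\le\frac{3\mathcal B\,m^2}{64\,\alpha_s^2\,\eta\,\Delta}\;\frac{\phi_b}{\phi_q}\;\frac{D^2}{s}\,\bar F\varrho . \tag{13}$$

Including both charges, eq. (11) becomes

$$Z^2\le\frac{\mathcal L\epsilon\,\mathcal B^2g^2m^2}{2^{14}\pi^{3/2}\alpha_s^2\,\eta\,\delta\,\Delta M^2}\int\frac{ds}{s}\,\mathcal W(s)\,\frac{D^2}{s^3}\int dx\,\bar F^2 . \tag{14}$$

We bound these integrals in three steps. Let $y=D/s$, $z=1-y=M_A^2/s$ and $x_0=\Delta+M_W^2/y$. The two factors in eq. (9) are positive and sum to $D$, and their product is at least $sM_W^2$. Hence $x_0\le x\le X-x_0$.

**(i) An envelope.** Both $F_b/s$ and $F_t/s$ are bounded by a function of the form

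$$f(x)=a\,\frac{x_0}{x^2}+c\left(\frac1x-\frac1X\right).$$

For $F_b$, eq. (9) gives $sk_T^2\le x(X-x)-s\,yx_0$. We also have $(Q+\Delta)/D\ge Q/X$. The coefficient of $1/x-1/X$ is then

$$\frac{2X}{s}+\frac{4Q}{D}\le2y+\frac{4z}{y}=\frac{2(1+z^2)}{y}.$$

Writing $\chi=yx_0=\Delta y+M_W^2$, the coefficient of $x_0/x^2$ is

$$\frac{m^4}{M_W^2x_0}-2y=\frac1\Delta\left(\frac{m^4}{M_W^2}+2M_W^2-\frac{m^4}{\chi}-2\chi\right)\le\frac{(m^2-\sqrt2M_W^2)^2}{\Delta M_W^2}=2.822<2\sqrt2 .$$

For $F_t$, eq. (9) and $x(X-x)\le X^2/4$ give $s(k_T^2+M_W^2)\le(D/X)\,x(X-x)$. Also, $m^2\le x_0$. We may therefore take

$$a_b=2\sqrt2,\quad c_b=\frac{2(1+z^2)}{y};\qquad a_t=1,\quad c_t=\frac{m^2}{M_W^2}\,y. \tag{15}$$

**(ii) The angular integral.** For $a,c\ge0$,

$$\int_{x_0}^{X-x_0}dx\left[\frac{f(x)+f(X-x)}2\right]^2\le\frac{\vartheta a^2+ac+c^2}{2x_0}. \tag{16}$$

This always holds with $\vartheta=2/3$, and it holds with $\vartheta=1/3$ if $a^2\le2c^2$.

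To prove it, scale to $x_0=1$ and put $X=1+R$. Twice the left-hand side is $\int[f(x)^2+f(x)f(X-x)]\,dx$. Using $(R-1)/R\le\ln R\le(R-1)X/(2R)$ and $(R-1)/X^2\le1/8$, its coefficients are

$$\begin{aligned}c^2:&\quad1-\frac1R-\frac{2\ln R}{X}+\frac{2(R-1)}{X^2}\ \le\ 1-\frac1R,\\ ac:&\quad1-\frac1{R^2}-\frac{2(R-1)}{RX}+\frac{4\ln R}{X^2}\ \le\ 1,\\ a^2:&\quad\frac{1-R^{-3}}3+\frac{2(R-1)}{RX^2}+\frac{4\ln R}{X^3}\ \le\ \frac13+\frac1{2R}.\end{aligned}$$

For $a^2\le2c^2$ the $1/R$ terms have a non-positive sum, which gives $\vartheta=1/3$. In general, Cauchy–Schwarz bounds the last coefficient by $2\int x^{-4}dx\le2/3$. Since $c_b\ge2$, we use $\vartheta_b=1/3$ and $\vartheta_t=2/3$.

**(iii) The energy integral.** We use eq. (10) and $1/x_0\le\sqrt y/(2M_W\sqrt\Delta)$, and extend the range to $0<z<1$. For each of the two terms of $F$,

$$\int\frac{ds}s\,\mathcal W\,\frac{D^2}{s^3}\int dx\,\bar F_i^2\le\frac{\pi M_A^2\,\mathcal W_0}{32M_W\sqrt\Delta}\left(\frac{\rm TeV}{M_A}\right)^5I_i,$$

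$$I_i=\frac8\pi\int_0^1dz\,\sqrt{zy}\;y^2\,(\vartheta_ia_i^2+a_ic_i+c_i^2).$$

The first four moments of $z$, or of $y$, under the weight $(8/\pi)\sqrt{zy}$ are $1/2$, $5/16$, $7/32$ and $21/128$. Thus

$$I_b=\frac56+\frac{19\sqrt2}{8}+\frac{229}{32}=11.35,\qquad I_t=\frac5{24}+\frac{7m^2}{32M_W^2}+\frac{21m^4}{128M_W^4}=4.69 .$$

Combining the two terms by Minkowski's inequality gives our main result,

$$\boxed{\ Z^2\le\frac{\mathcal L\epsilon\,\mathcal B^2g^2m_t^2\,\mathcal W_0}{2^{19}\sqrt\pi\,\alpha_s^2\,\eta\,\delta\,\Delta^{3/2}M_W}\left(\frac{\rm TeV}{M_A}\right)^5\left(\sqrt{I_b}\,\lambda_b^2+\sqrt{I_t}\,\lambda_t^2\right)^2\ } \tag{17}$$

It holds for every $\tan\beta$ and every $M_A\ge560$ GeV, which is about the lower limit now set by Higgs coupling fits [10]. For lighter heavy Higgs bosons it holds for selections with $m_{Wb}>m_t$. With the inputs of Section 2,

$$Z^2\le26.1\ {\rm fb}\times\frac{\mathcal L\epsilon\,\mathcal B^2}{\eta}\left(\frac{5\%}{\delta}\right)\left(\frac{\rm TeV}{M_A}\right)^5\Lambda^2,\qquad \Lambda=2.07\times10^{-4}\tan^2\beta+0.484\cot^2\beta . \tag{18}$$

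### Consequences for the LHC

We take $\mathcal L=3$ ab$^{-1}$, $\delta=5\%$ and $\mathcal B=1$. For the signature of Refs. [1,4], a hadronic top with $W\to e\nu$ or $\mu\nu$, two $b$ tags of 70% efficiency give $\epsilon=(4/27)\times0.7^2$. We allow for no other losses. Eq. (18) then gives the following.

| $M_A$ (GeV) | Ceiling on $Z/\Lambda$ | $\tan\beta$ range with $Z<5$ | $\tan\beta$ range with $Z<3$ |
|---|---|---|---|
| 600 | 282 | not established | not established |
| 700 | 190 | 4.8 – 10 | not established |
| 800 | 135 | 3.8 – 12 | 5.6 – 8.7 |
| 1000 | 77 | 2.8 – 17 | 3.7 – 13 |
| 1500 | 28 | 1.7 – 29 | 2.2 – 22 |
| 2000 | 13.4 | 1.2 – 42 | 1.5 – 32 |

In the $M_h^{125}$ scenario the light Higgs mass requires $\tan\beta\gtrsim6$ [11]. Searches for $H,A\to\tau^+\tau^-$ exclude $\tan\beta>8$ at 1 TeV and $\tan\beta>19$ at 1.5 TeV [5]. Over the surviving intervals,

$$Z\le1.6\quad(M_A=1\ {\rm TeV}),\qquad Z\le2.1\quad(M_A=1.5\ {\rm TeV}). \tag{19}$$

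The supersymmetric correction to the bottom Yukawa coupling reduces $\lambda_b$ in this scenario, so omitting it is conservative. Adding the other semi-leptonic assignment multiplies these figures by $\sqrt2$. For either of them to reach five, our value of $\mathcal W_0$ would have to be too small by more than a factor of five.

We can also compare with Ref. [4]. For $\tan\beta=30$, 300 fb$^{-1}$ and perfect tagging, eq. (18) gives $Z\le11.6$ at $M=800$ GeV and $Z\le6.6$ at 1 TeV. Both are below the values quoted there, where single-resonant $tbW$ production is not among the listed backgrounds. We do not claim a strict contradiction. That paper does not state the bottom mass it uses, a pole mass would raise our ceiling about threefold, and some of its cuts act on decay products.

Cuts on decay products are sensitive to polarisation, but their effect can be bounded. Suppose that separate cuts on the top and $W$ decays would keep fractions $f_t$ and $f_W$ of unpolarised decays, at given parent momenta.

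Each cut defines an acceptance operator on the spin space of a parent of spin $J$. Relative to the unpolarised case, the decay density of any spin state is $2J+1$ times its Husimi function in the direction of the charged lepton or down-type quark. Coherent states maximise the integral of any convex function of the Husimi function [12]. For them the density is $(2J+1)\xi^{2J}$, with $\xi$ uniform on $[0,1]$. Applying this to the positive part of the density minus a constant, for the cut and for its complement, places the eigenvalues of the operator in

$$\left[f^{2J+1},\ 1-(1-f)^{2J+1}\right].$$

Give the signal the largest eigenvalue of the tensor product and the background the smallest. The integrand of eq. (11) is then multiplied by at most

$$(2-f_t)^2\,\frac{(3-3f_W+f_W^2)^2}{f_W}. \tag{20}$$

For example, if $f_t\ge0.5$ and $f_W\ge0.8$ throughout the selected region, the ceiling rises by at most a factor 2.1, and both figures in eq. (19) stay below five.

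## 4. Conclusions

The background to $W^\pm H^\mp\to W^\pm tb$ cannot be removed by a top veto or by any other selection on the $t$, $b$ and $W^\pm$ momenta. Quark-antiquark annihilation alone supplies the floor (12), which leads to the ceiling (17). The conclusion of Ref. [1] concerned one set of cuts, two values of $\tan\beta$ and masses below 600 GeV. The ceiling covers all such selections, at any $\tan\beta$ and with no upper limit on the mass. At 1 and 1.5 TeV it rules out even $3\sigma$ evidence for process (1) with 3 ab$^{-1}$, throughout the surviving range of the $M_h^{125}$ scenario.

The result has the following limits.

- The floor is an exact tree-level inequality. The ceiling also uses the decoupling limit, the narrow-width approximation and the resolution model of Section 3. It neglects QCD corrections and the interference with the $b\bar b$-initiated continuum, which is of relative order $\alpha_s$. Its numerical value rests on our estimate of $\mathcal W_0$.
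- The loop-induced signal $gg\to W^\pm H^\mp$ is not included. Ref. [3] finds it smaller than $b\bar b$ fusion, similar in shape, and strongly suppressed at large $\tan\beta$. If it nowhere exceeds the $b\bar b$ rate, it at most doubles the ceiling.
- Analyses that isolate small regions of the top and $W^\pm$ decay angles are not usefully constrained by eq. (20).
- The bound is not tight, since it discards the whole $gg$ background. At $\tan\beta=1.5$ and 30 below 600 GeV it is too weak to replace the simulation of Ref. [1].
- It does not extend to two-doublet models with large mass splittings, where the signal can be much larger [13].

Eq. (13) also indicates where a search has most room. The bound on the local signal-to-background ratio is largest at small $x$, where the $W^\pm$ is radiated along the beam by the incoming $b$ quark. Neither background in (2) has such a graph, so forward $W^\pm$ bosons are a natural target at a collider of higher energy.

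## References

[1] S. Moretti and K. Odagiri, Phys. Rev. D 59 (1999) 055008, hep-ph/9809244.

[2] D.A. Dicus, J.L. Hewett, C. Kao and T.G. Rizzo, Phys. Rev. D 40 (1989) 787.

[3] A.A. Barrientos Bendezú and B.A. Kniehl, Phys. Rev. D 59 (1999) 015009, hep-ph/9807480.

[4] S.-S. Bao, X. Gong, H.-L. Li, S.-Y. Li and Z.-G. Si, arXiv:1112.0086.

[5] ATLAS Collaboration, arXiv:2612.07685; see also arXiv:2002.12223.

[6] T.M.P. Tait, Phys. Rev. D 61 (2000) 034001; A. Belyaev and E. Boos, Phys. Rev. D 63 (2001) 034012.

[7] K. Cranmer and T. Plehn, Eur. Phys. J. C 51 (2007) 415, hep-ph/0605268.

[8] R. Franceschini et al., arXiv:1512.04933, eqs. (3c) and (4).

[9] G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C 71 (2011) 1554.

[10] A. Djouadi and J. Ellis, arXiv:2611.09666, and references therein.

[11] E. Bagnaschi et al., arXiv:1808.07542.

[12] E.H. Lieb and J.P. Solovej, Acta Math. 212 (2014) 379, arXiv:1208.3632.

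[13] E. Asakawa, O. Brein and S. Kanemura, Phys. Rev. D 72 (2005) 055017, hep-ph/0506249.
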